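# CPT Symmetries and the Bäcklund Transformations of General Dispersive Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the relation between CPT symmetries and auto-Bäcklund transformations, observed by Wospakrik and Zen in four examples, is a general property of nonlinear dispersive equations. For a CPT invariant evolution system of any order whose waves have a nonlinear frequency shift, every minimal auto-Bäcklund transformation that is nondegenerate at the vacuum is reversed by CPT, with the pseudopotentials and the Bäcklund parameters held fixed. No Lax pair is assumed. For a scalar equation the same holds unless the equation is formally linearizable by a Cole-Hopf substitution, and this exception is necessary. Conversely, for equations of Korteweg-de Vries type with a spectral parameter, reflecting the Riccati equation always produces an auto-Bäcklund transformation.

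## 1. Introduction

It has long been known that the auto-Bäcklund transformation (BT) of a soliton equation can be written in terms of a pseudopotential that obeys a Riccati equation$^1$. Wospakrik and Zen$^2$ recovered the BTs of the sine-Gordon (sG), Korteweg-de Vries (KdV), nonlinear Schrödinger (NLS), and Ernst equations by a simple rule. One applies a discrete "CPT" symmetry to the Riccati equation, replacing the field by a new solution but keeping the pseudopotential and the parameter. Their argument is a separate computation for each known BT. It does not tell whether other BTs obey the rule, or when the rule produces a BT.

The purpose of this paper is to treat both questions for evolution equations near a constant solution, without knowing the equation or the BT explicitly. We prove four statements.

- (I) A minimal BT, with any number of pseudopotentials, obeys the CPT rule if and only if the factor $b(p)$ by which it multiplies a linear wave satisfies $b(p)b(-p)=1$.
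- (II) This condition holds automatically if the waves have a nonlinear frequency shift.
- (III) For a scalar equation it holds automatically unless the equation is of Cole-Hopf type, where it can fail.
- (IV) For equations of KdV type of any order, with a spectral parameter, the rule always produces a BT.

Chen$^3$ and Konno and Wadati$^4$ derived particular BTs from symmetries of the pseudopotential equations, and Adler and Postnikov$^5$ used a reflection in a similar way for lattice equations. The general constructions of Terng and Uhlenbeck$^6$ and of Catalano Ferraioli and Castro Silva$^7$ start from a zero-curvature representation. In contrast, (I)–(III) concern arbitrary BTs and assume no integrability.

Our key tool is the multi-wave expansion of Rosales$^8$. We study its resonant denominators in the manner of Zakharov and Schulman$^9$ and of the symbolic approach to symmetries$^{10,11}$. The factor $b$ corresponds to the transmission factor of an integrable defect$^{12}$. The notion of minimality, and the idea that it turns an external reversibility into an involution of the internal variables, come from control theory$^{13,14}$.

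Statement (I) is proved in the next section. Statements (II), (III), and (IV) are proved in Secs. 3, 4, and 5, respectively.

## 2. The General Evolution System

We consider the system

$$\phi_{,t}=K[\phi]=L(\partial_x)\phi+\text{nonlinear terms},\tag{2.1}$$

where $\phi$ has $m$ components, $[\phi]=(\phi,\phi_{,x},\phi_{,xx},\dots)$ lists its $x$-derivatives, and $L$ is a polynomial matrix. A complex field and its conjugate count as two components. The functions in our equations depend on finitely many variables and not explicitly on $x,t$. They are complex analytic near the origin and vanish there. Thus $\phi=0$ is a solution, the *vacuum*.

The dispersion curve $C$ consists of the points $p=(\xi,\omega)$ with $\det(\omega-L(\xi))=0$. We assume throughout that the system is *dispersive*, meaning that this polynomial has no repeated factor and no factor of degree one. For generic $\xi$ the eigenvalues of $L(\xi)$ are then simple.

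We also assume a CPT symmetry

$$(\Theta\phi)(x,t)=\theta\,\phi(-x,-t),\qquad \theta^2=1,\tag{2.2}$$

with a constant matrix $\theta$. Writing $[\phi]'=(\theta\phi,-\theta\phi_{,x},\theta\phi_{,xx},\dots)$, this means $K([\phi]')=-\theta K[\phi]$. In particular $C=-C$.

A BT with pseudopotentials $\Gamma=(\Gamma^1,\dots,\Gamma^r)$ is a system

$$\Gamma_{,x}=X(\Gamma,[\phi]),\qquad \Gamma_{,t}=Y(\Gamma,[\phi]),\qquad \widetilde\phi=Z(\Gamma,[\phi]),\tag{2.3}$$

such that $D_tX=D_xY$ and $D_tZ=K[Z]$. Here $D_x,D_t$ are the total derivatives on the ring $\mathcal A$ of analytic germs in $(\Gamma,[\phi])$. A *change of pseudopotentials* replaces $\Gamma$ by $r$ functions of $(\Gamma,[\phi])$ whose Jacobian in $\Gamma$ is invertible at the origin.

By adding to $\Gamma$ a linear combination of derivatives of $\phi$, we bring the linear parts to the form

$$X=A\Gamma+P\phi+\cdots,\qquad Z=Q\Gamma+R(\partial_x)\phi+\cdots,\tag{2.4}$$

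with constant matrices $A,P,Q$. Put $M(\xi)=R(\xi)+Q(\xi-A)^{-1}P$. All BTs in this paper are taken to be *nondegenerate* at the vacuum:

$$\det A\neq0,\qquad \det M(\xi)\not\equiv0.\tag{2.5}$$

A BT is *minimal* if $r\ge1$ and Kalman's conditions$^{13}$ hold:

$$\operatorname{rank}(P,AP,\dots,A^{r-1}P)=r,\qquad \bigcap_{j<r}\ker QA^j=0.\tag{2.6}$$

They say that every pseudopotential is driven by $\phi$ and is felt by $\widetilde\phi$ at the linear level. For $r=1$ they read $P\ne0$, $Q\neq0$.

We say that the BT *obeys the CPT rule* if, after a change of pseudopotentials, Eq. (2.3) implies

$$-\Gamma_{,x}=X(\Gamma,[\widetilde\phi]'),\tag{2.7a}$$

$$-\Gamma_{,t}=Y(\Gamma,[\widetilde\phi]'),\tag{2.7b}$$

$$\theta\phi=Z(\Gamma,[\widetilde\phi]'),\tag{2.7c}$$

as identities in $\mathcal A$. The same $\Gamma$ and the same functions occur in (2.3) and (2.7), so any Bäcklund parameter is unchanged. Equations (2.7a,b) are the rule of Ref. 2, and (2.7c) adds that CPT turns the BT into its inverse.

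**Wave solutions.** Choose points $p_1,\dots,p_k\in C$ and vectors $e_i$ with $L(\xi_i)e_i=\omega_ie_i$. Put $E_i=\epsilon_i\exp(\xi_ix+\omega_it)$, where the $\epsilon_i$ are commuting symbols with $\epsilon_i^2=0$. For a nonempty set $S\subset\{1,\dots,k\}$, write $E_S=\prod_{i\in S}E_i$ and $p_S=(\xi_S,\omega_S)=\sum_{i\in S}p_i$. We seek a solution

$$\phi=\sum_SN_SE_S,\qquad N_{\{i\}}=e_i.\tag{2.8}$$

All Taylor series terminate on such an expression. For $|S|\ge2$, Eq. (2.1) becomes

$$(\omega_S-L(\xi_S))N_S=F_S.\tag{2.9}$$

Here $F_S$ is a sum over the partitions of $S$ into at least two blocks $T$. Each term is linear in each $N_T$ and polynomial in the $\xi_T$.

Since no component of $C$ is a line, any two components, equal or not, have points with nonparallel tangents. Hence $p_1+p_2$ fills an open set, and generically $p_S\notin C$ for all $|S|\geq2$. So for generic $p_i$, Eq. (2.9) determines a unique *wave solution*, and $N_S$ is linear in each $e_i$ with $i\in S$.

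The first equation of (2.3) then has a unique solution $\Gamma=\sum\Gamma_SE_S$, given by

$$(\xi_S-A)\Gamma_S=PN_S+X_S.\tag{2.10}$$

The term $X_S$ is built like $F_S$ from the pairs $(N_T,\Gamma_T)$ with $T\subsetneq S$. The defect $\delta=\Gamma_{,t}-Y$ satisfies $\delta_{,x}=(\partial X/\partial\Gamma)\delta$. By induction $(\xi_S-A)\delta_S=0$, so $\delta=0$.

Therefore $B\phi=Z(\Gamma,[\phi])$ is again a wave solution. Its coefficient $M(\xi_i)e_i$ must lie in the eigenline of $e_i$, so

$$M(\xi)e=b(p)e.\tag{2.11}$$

This defines a nonzero rational function $b$ on each component of $C$, the *multiplier*. By uniqueness, $B$ acts on every wave solution simply by $e_i\to b(p_i)e_i$. Comparing the coefficients of $E_S$ gives

$$\Big(\prod_{i\in S}b(p_i)-M(\xi_S)\Big)N_S=J_S,\qquad J_S=Q(\xi_S-A)^{-1}X_S+Z_S,\tag{2.12}$$

where $Z_S$ is built like $X_S$.

We can now state the criterion.

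**(I)** *A BT satisfies $\Theta B\Theta B=1$ on wave solutions if and only if*

$$b(p)\,b(-p)=1.\tag{2.13}$$

*A minimal BT obeys the CPT rule if and only if (2.13) holds.*

The first assertion follows because $\Theta$ sends $(p_i,e_i)$ to $(-p_i,\theta e_i)$. If (2.7) holds, then $\Gamma(-x,-t)$ is the pseudopotential of $\Theta\widetilde\phi$, and $B\Theta\widetilde\phi=\Theta\phi$. So (2.13) is necessary. We prove that it is sufficient in three steps.

*(a) A germ $f\in\mathcal A$ that vanishes on all wave solutions is zero.* Suppose not, and let $f_k$ be its lowest nonzero homogeneous part. The coefficient of $E_1\cdots E_k$ in $f$ is the polarization of $f_k$, evaluated on the vectors

$$v_i=\big((\xi_i-A)^{-1}Pe_i,\ e_i,\ \xi_ie_i,\ \xi_i^2e_i,\dots\big),$$

truncated at the order of $f$. It suffices to show that such vectors span the whole space. The eigenvectors of $L(\xi)$ form a basis, so a linear form annihilating all these vectors gives an identity $\ell(\xi-A)^{-1}P+\rho(\xi)=0$. Here $\ell$ is a constant row and $\rho$ is a polynomial row. Expansion at $\xi=\infty$ gives $\rho=0$ and $\ell A^jP=0$ for all $j$. Then $\ell=0$ by (2.6).

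*(b) There is an involution of $\mathcal A$ exchanging the two solutions.* The part of $D_x^jZ$ linear in $\Gamma$ is $QA^j\Gamma$. By (2.6) we can choose $r$ components $z=(z^1,\dots,z^r)$ among the $D_x^jZ$ with invertible Jacobian in $\Gamma$. The implicit function theorem gives an analytic $H$ with

$$\Gamma=H([\phi],[Z]).\tag{2.14}$$

Let $\sigma:\mathcal A\to\mathcal A$ be the analytic substitution

$$[\phi]\to[Z]',\qquad \Gamma\to H([Z]',[\phi]').\tag{2.15}$$

For a wave solution $\phi$, put $\psi=\Theta B\phi$. By (2.13), $B\psi=\Theta\phi$, so the pseudopotential of $\psi$ is $H([\psi],[\Theta\phi])$. Hence, for every $f\in\mathcal A$,

$$(\sigma f)\big|_\phi(x,t)=f\big|_\psi(-x,-t).\tag{2.16}$$

The map $\phi\to\psi$ is an involution of the wave solutions. Step (a) therefore turns (2.16) into the identities

$$\sigma^2=1,\qquad \sigma D_x=-D_x\sigma,\qquad \sigma D_t=-D_t\sigma,\qquad \sigma Z=\theta\phi.\tag{2.17}$$

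*(c) The pseudopotentials can be chosen invariant.* By (2.17), $\sigma z$ is linear in $[\phi]$ and independent of $\Gamma$. So

$$\widehat\Gamma=z+\sigma z\tag{2.18}$$

is a change of pseudopotentials, and $\sigma\widehat\Gamma=\widehat\Gamma$. Write (2.3) in terms of $\widehat\Gamma$ and apply $\sigma$. The result is (2.7), which proves (I).

Note that (2.7) is an identity between convergent functions. It holds for all solutions near the vacuum, and not only for the nilpotent ones used to prove it.

The argument has two further consequences. First, two minimal BTs with the same multiplier agree on wave solutions. By (a), they differ only by the change of pseudopotentials $\Gamma_2=H_2([\phi],[Z_1])$, whose inverse is $\Gamma_1=H_1([\phi],[Z_2])$. Since multipliers commute, any two BTs commute on wave solutions, and their two composites differ only by such a change when both are minimal. This is a form of Bianchi's permutability theorem that needs no Lax pair.

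Second, if $C$ is irreducible, Eq. (2.7a) alone determines a minimal BT. Let $\gamma(p,e)$ be the amplitude of $\Gamma$ in a one-wave solution, which is generically nonzero by the spanning property in (a). Equation (2.7a) gives $\gamma(p,e)=b(p)\gamma(-p,\theta e)$. This fixes $b$ and, when applied twice, implies (2.13).

## 3. The Systems with a Nonlinear Frequency Shift

A wave $p_1$ and its conjugate $p_2=-p_1$ usually change the frequency of a third wave $p_3$. In the expansion (2.8) this effect appears as a pole of $N_{123}$.

Choose a rational eigenvector $e(p)$ on each component of $C$. We say that (2.1) *has a frequency shift* if for each component $C_1$ there is a component $C_3$ with the following property. On $C_1\times(-C_1)\times C_3$, at generic points of the hypersurface

$$p_1+p_2=0,\tag{3.1}$$

$N_{12}$ is regular and $N_{123}$ has a pole. This condition involves only the terms of $K$ of degree at most three.

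**(II)** *If the system has a frequency shift, every BT satisfies (2.13). Hence every minimal BT obeys the CPT rule.*

At a generic point of (3.1), both $(p_1,p_3)$ and $(p_2,p_3)$ are generic pairs. So $N_T$ and $\Gamma_T$ are regular there for all proper subsets $T\neq\{1,2\}$. The coefficient $N_{12}$ is regular by hypothesis, and $\Gamma_{12}$ is regular by (2.10) because $\det A\ne0$. Since $\xi_{123}=\xi_3$ is generic, $F_{123}$ and $J_{123}$ are regular.

Let $v\neq0$ be the leading Laurent coefficient of $N_{123}$ along (3.1). Equation (2.9) gives $(\omega_3-L(\xi_3))v=0$, so $M(\xi_3)v=b(p_3)v$. Equation (2.12) now gives

$$\big(b(p_1)b(-p_1)-1\big)\,b(p_3)\,v=0.\tag{3.2}$$

Since $b(p_3)\not\equiv0$, this proves (II).

Let us verify the hypothesis for the three dispersive equations of Ref. 2. In place of the sG equation we take any relativistic system

$$\phi^a_{,tt}=\phi^a_{,xx}-\partial U/\partial\phi^a,\qquad U=\tfrac12\sum_a\mu_a(\phi^a)^2+\cdots,\tag{3.3}$$

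with distinct nonzero $\mu_a$. It has the form (2.1) for $(\phi,\phi_{,t})$, with $\theta=\operatorname{diag}(1,-1)$. The components of $C$ are $\xi^2-\omega^2=\mu_a$.

Take unit waves $p_1,p_2$ of type $a$ and $p_3$ of type $c$, and let subscripts on $U$ denote derivatives at $0$. On (3.1) we have $N_{12}^d=-U_{aad}/\mu_d$. The product $(\xi_{123}^2-\omega_{123}^2-\mu_c)N^c_{123}$ tends there to

$$U_{aacc}-\sum_d\frac{U_{aad}U_{ccd}}{\mu_d}+\sum_d\frac{2\nu_d\,U_{acd}^2}{\nu_d^2-4s^2},\tag{3.4}$$

where $\nu_d=\mu_a+\mu_c-\mu_d$ and $s=\xi_1\xi_3-\omega_1\omega_3$. This is the tree-level forward scattering amplitude. So (II) applies whenever, for each $a$, it is not identically zero for some $c$. For a single field this only requires $U'''(0)\ne0$ or $U''''(0)\neq0$, which includes the sG and Tzitzéica equations.

For the KdV equation $\phi_{,t}+\phi_{,xxx}+12\phi\phi_{,x}=0$, with $\theta=1$, Eq. (2.9) gives

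$$N_{12}=-\frac4{\xi_1\xi_2},\qquad N_{123}=\frac{16\,\xi_{123}^2}{\xi_1\xi_2\xi_3\,\xi_{12}\xi_{13}\xi_{23}}.\tag{3.5}$$

For the NLS equation $i\Psi_{,t}=-\Psi_{,xx}+\frac12\varepsilon\Psi^*\Psi^2$, the matrix $\theta$ exchanges $\Psi$ and $\Psi^*$, and $C$ consists of the parabolas $\omega=\pm i\xi^2$. Take $p_1,p_3$ on the first and $p_2$ on the second. Then $N_{12}=0$, and the $\Psi$ component of $N_{123}$ is

$$\frac{\varepsilon}{2\,\xi_{12}\,\xi_{23}}.\tag{3.6}$$

Exchanging the labels 1 and 2 treats the other parabola.

Thus the CPT rule holds for *all* minimal BTs of these equations. The three BTs of Ref. 2 are minimal for generic $\lambda$, with multipliers

$$\frac{\lambda+k}{\lambda-k},\qquad \frac{2\sqrt\lambda-\xi}{2\sqrt\lambda+\xi},\qquad \Big(\frac{\lambda-\xi}{\lambda^*+\xi},\ \frac{\lambda^*-\xi}{\lambda+\xi}\Big),\tag{3.7}$$

in agreement with (2.13). In the first of these, $k$ labels the light-cone wave $\exp(ku+v/k)$.

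For the NLS equation, Ref. 2 introduced a special convention that exchanges $\Gamma$ and $\Gamma^*$. It is not needed for the pseudopotentials (2.18), which here are $\widetilde\Psi+\Psi^*$ and $\widetilde\Psi^*+\Psi$.

## 4. The Scalar Equations

We now take $m=1$ and drop the hypothesis of Sec. 3. By (2.2) and dispersiveness, $L(\xi)$ is an odd polynomial of degree $n\geq3$. We put $e_i=1$, so that $N_S$ is a symmetric rational function of the $\xi_i$. The symmetry (2.2) gives

$$N_S(-\xi)=\theta^{|S|-1}N_S(\xi).\tag{4.1}$$

We call the equation *of Cole-Hopf type* if $\xi_1\cdots\xi_kN_{1\dots k}$ is a polynomial for every $k$. Symmetric polynomials are exactly the symbols of differential polynomials. So this means that a formal series $\phi=w_{,x}+\cdots$, whose homogeneous parts are differential polynomials in $w$, maps the linear equation $w_{,t}=L(\partial_x)w$ to (2.1).

**(III)** *If a scalar equation is not of Cole-Hopf type, every BT with a nonconstant multiplier satisfies (2.13). Hence every minimal BT obeys the CPT rule.*

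The second assertion follows from the first and (I), because a minimal scalar BT has a multiplier with reduced denominator $\det(\xi-A)$ (Ref. 13).

**The resonances.** Let $S=\{1,\dots,k\}$ with $k\ge2$, and put $\xi_0=-\xi_S$. Equation (2.9) reads

$$G_SN_S=F_S,\qquad G_S=\sum_{i=0}^kL(\xi_i).\tag{4.2}$$

We use the following fact.

$(*)$ *The sum $L(y_1)+\dots+L(y_j)$ is constant on $y_1+\dots+y_j=a$ only if $j=1$, or $j=2$ and $a=0$.*

Indeed, for $j\geq2$ constancy requires $L'(y_1)=L'(y_2)$. For $j\ge3$ these two variables are independent, so this fails. For $j=2$ it says $L'(y)=L'(y-a)$, so $a=0$.

A hyperplane $\xi_T=a$ splits $\xi_0,\dots,\xi_k$ into two groups with fixed sums. By $(*)$, the only such hyperplanes contained in $G_S=0$ are

$$\xi_1=0,\quad \xi_2=0,\quad \xi_1+\xi_2=0\quad(k=2);\qquad\qquad \xi_i+\xi_j=0\quad(k=3).\tag{4.3}$$

They are simple factors of $G_S$, since $dG_S=0$ requires

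$$L'(\xi_0)=L'(\xi_1)=\dots=L'(\xi_k).\tag{4.4}$$

We call the other irreducible components of $G_S=0$ *nontrivial*. No $\xi_T$ is constant on a nontrivial component.

Take the least $k$ for which $\xi_1\cdots\xi_kN_S$ is not a polynomial. Then $\xi_1\cdots\xi_kF_S$ is a polynomial, and so is $F_S$ itself if $k=2$. By (4.2) and (4.3), $N_S$ has at most simple poles on $\xi_1=0,\dots,\xi_k=0$. It must therefore have a pole along some other component $V$ of $G_S=0$.

The poles of $J_S$ lie on the hyperplanes $\xi_i=0$, $i\in S$, and $\xi_T=a$, where $a\neq0$ is an eigenvalue of $A$. None of these is $V$. So Eq. (2.12) gives

$$b(\xi_1)\cdots b(\xi_k)=b(\xi_S)\quad\text{on }V.\tag{4.5}$$

There are three cases.

**Case 1: $V$ is one of the hyperplanes (4.3).** For $k=3$, Eq. (4.5) is (2.13). For $k=2$ it reads $b(\xi)b(-\xi)=b(0)$. Then $b(0)\ne0$, and setting $\xi=0$ gives $b(0)=1$.

**Case 2: $V$ is nontrivial and $k\geq3$.** We show that this case cannot occur. Let $a$ be a zero or pole of the nonconstant function $b$. The highest homogeneous part of $G_S$ is not divisible by $\xi_1$, and the same is then true of the factor defining $V$. So $V\cap\{\xi_1=a\}$ has a component $\Lambda$ of dimension $k-2$.

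One of $\xi_0,\xi_2,\dots,\xi_k$ must be constant on $\Lambda$. Otherwise, on approaching a generic point of $\Lambda$ within $V$, the factor $b(\xi_1)$ in (4.5) would tend to $0$ or $\infty$ while all the others had finite nonzero limits. Thus $\Lambda$ is a whole affine subspace $\xi_1=a$, $\xi_j=a'$.

Applying $(*)$ to the remaining $k-1$ variables gives $k=3$ and $a+a'=0$. The line $\Lambda$ then lies both in $V$ and in the different component $\xi_1+\xi_j=0$, so (4.4) holds along it. This is impossible, because $\xi_1$ is constant on $\Lambda$ while two of the other variables are not.

**Case 3: $V$ is nontrivial and $k=2$.** By (4.1), $N_S$ also has a pole along $-V$, so (4.5) holds there too. The even function $c(\xi)=b(\xi)b(-\xi)$ therefore satisfies $c(\xi_1)c(\xi_2)=c(\xi_0)$ on $V$.

Let $(x_0:x_1:x_2)$ be a point at infinity of the curve $V$. The factors $\xi_i$ of $\xi_0^n+\xi_1^n+\xi_2^n$ are simple and are accounted for by (4.3). Hence

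$$x_0+x_1+x_2=0,\qquad x_0^n+x_1^n+x_2^n=0,\qquad x_0x_1x_2\neq0.\tag{4.6}$$

Going to this point along $V$ gives $c(\infty)=1$. Suppose that $c\not\equiv1$. Then $c=1+\gamma\xi^{-2l}+\cdots$ with $\gamma\ne0$ and $l\geq1$, and the next order gives

$$x_1^{-2l}+x_2^{-2l}=x_0^{-2l}.\tag{4.7}$$

We show that (4.6) and (4.7) are incompatible. Up to scaling and permutation, every solution of (4.6) is

$$(e^{i\alpha},\ e^{-i\alpha},\ -2\cos\alpha),\qquad \pi/3\le\alpha<\pi/2.\tag{4.8}$$

This is a known property of the Cauchy-Mirimanoff polynomials$^{15}$, and it follows by counting. Write $n=6j+3+2\eta$ with $\eta\in\{0,1,2\}$. The form $\sum x_i^n$ has $n$ zeros on the projective line $\sum x_i=0$. Three of them are the points $x_i=0$. The two points formed by the three cube roots of unity, which correspond to $\alpha=\pi/3$, have multiplicity at least $\eta$.

The function $2\cos n\alpha-(2\cos\alpha)^n$ has the sign $(-1)^q$ at $\alpha=q\pi/n$ for the $j+1$ integers $q$ with $n/3\le q<n/2$. So it has at least $j$ zeros in $(\pi/3,\pi/2)$, and each gives six distinct points by permutation. These exhaust the $n$ zeros.

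If $x_0$ were one of the first two entries of (4.8), Eq. (4.7) would equate the nonzero real number $(2\cos\alpha)^{-2l}$ with $\pm2i\sin2l\alpha$. This also excludes $\alpha=\pi/3$, where a rescaling puts $x_0$ in any position. Hence $x_0$ is the third entry, and

$$0<|x_0/x_1|=2\cos\alpha<1.\tag{4.9}$$

The ratio $x_0/x_1$ is algebraic. Since (4.6) and (4.7) have rational coefficients, all its conjugates satisfy (4.9).

On the other hand, take any non-archimedean absolute value. The first equation of (4.6) forces the two largest of the $|x_i|$ to be equal, and (4.7) forces the two smallest to be equal. So all three are equal, and $x_0/x_1$ is an algebraic unit. Its norm is $\pm1$, contrary to (4.9). Therefore $c=1$, and (III) is proved.

For a minimal scalar BT, Eq. (2.13) gives

$$b(\xi)=\pm\,\frac{\det(A+\xi)}{\det(A-\xi)}.\tag{4.10}$$

By the uniqueness shown in Sec. 2, the eigenvalues of $A$ and one sign are thus the only Bäcklund parameters of an equation that is not of Cole-Hopf type.

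The exception in (III) is necessary. The third-order Burgers equation

$$\phi_{,t}=K[\phi]=(\phi_{,xx}+3\phi\phi_{,x}+\phi^3)_{,x}\tag{4.11}$$

has the symmetry (2.2) with $\theta=-1$. It has the familiar BT of Riccati form

$$\Gamma_{,x}=(\phi-\Gamma)(\lambda+\Gamma),\qquad \Gamma_{,t}=K[\Gamma],\qquad\widetilde\phi=\Gamma.\tag{4.12}$$

Indeed, if $\Gamma=w_{,x}/w$ with $w_{,t}=w_{,xxx}$, then $\phi=\partial_x\log(w_{,x}+\lambda w)$. For $\lambda\ne0$ this BT is minimal, but $b=\lambda/(\lambda+\xi)$ violates (2.13). No choice of pseudopotential makes even (2.7a) hold.

## 5. The Equations of Korteweg-de Vries Type

In this last section we turn to the existence of the BT. Consider a scalar equation

$$\phi_{,t}=\partial_x^n\phi+f(\phi,\phi_{,x},\dots,\partial_x^{n-1}\phi),\qquad n\ge3,\tag{5.1}$$

with the symmetry (2.2) for $\theta=1$. A *pseudopotential with exponent* $\kappa\neq0$ is a compatible pair

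$$\Gamma_{,x}=X(\Gamma,\phi)=\kappa\Gamma+\phi+\cdots,\qquad \Gamma_{,t}=Y(\Gamma,[\phi]),\tag{5.2}$$

for a single function $\Gamma$. The coefficient of $\phi$ has been normalized by scaling $\Gamma$. The Riccati equations of the KdV and modified KdV hierarchies, expanded about a constant solution, have this form, with $\kappa$ varying with the spectral parameter.

**(IV)** *If Eq. (5.1) has pseudopotentials with infinitely many different exponents, then for each of them the relation*

$$X(\Gamma,\phi)+X(\Gamma,\widetilde\phi)=0\tag{5.3}$$

*defines a BT.*

Equation (5.3) is obtained by adding the Riccati equation to its reflection, as is done for the KdV equation in Ref. 2.

Solve the first equation of (5.2) for $\phi=h(\Gamma,\Gamma_{,x})$. Then $Y$ becomes a function of $\Gamma$ and its $x$-derivatives. Comparing the highest derivatives and the linear terms in $D_th=K[h]$ shows that

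$$\Gamma_{,t}=Y[\Gamma]\tag{5.4}$$

also has the form $\partial_x^n\Gamma+\text{terms of lower order}$, with the same linear part $L$.

It suffices to prove that (5.4) is invariant under $(x,t)\to(-x,-t)$. In that case $\widetilde\phi=h(\Gamma,-\Gamma_{,x})$ solves (5.1), and this is (5.3).

Let $W_S$ be the wave coefficients of (5.4), with $W_{\{i\}}=1$. The relation $\phi=h$ gives

$$N_S\prod_{i\in S}(\xi_i-\kappa)=(\xi_S-\kappa)W_S+h_S,\tag{5.5}$$

where $h_S$ is a polynomial in the $W_T$ and $\xi_T$ with $T\subsetneq S$.

We first show, by induction on $|S|$, that $N_S$ and $W_S$ have poles only on the hyperplanes $\xi_i=0$ and $\xi_i+\xi_j=0$. By (4.2), any other pole lies on a nontrivial component $V=\{g=0\}$ of $G_S=0$. By (5.5), $N_S$ and $W_S$ have the same order of pole $\mu$ along $V$, for every exponent.

Suppose that $\mu>0$. Remove from $V$ the other components of $G_S=0$, the hyperplanes just named, the hyperplanes $\xi_i=\xi_S$, and the zeros of $g^\mu N_S$. There remains a nonempty Zariski open subset of $V$ that does not depend on $\kappa$. On it $\xi_S$ is nonconstant, so it takes all but finitely many values, and in particular one of the exponents $\kappa$. At such a point, Eq. (5.5) multiplied by $g^\mu$ has a nonzero left side and a zero right side. This contradiction completes the induction.

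Next let $Y_S$ be the symbol of the part of $Y$ of degree $k=|S|$, that is, the coefficient of $E_S$ in $Y[\sum_{i\in S}E_i]$. We show by induction that $Y_S$ is odd and $W_S$ is even under $\xi\to-\xi$. This is true for $k=1$. If it is true below $k$, Eq. (4.2) for (5.4) gives

$$\Delta:=W_S(\xi)-W_S(-\xi)=\frac{Y_S(\xi)+Y_S(-\xi)}{G_S}.\tag{5.6}$$

By the first part, $\Delta$ can have poles only on the hyperplanes (4.3).

Along each of these, $h_S$ is regular and $N_S$ has at most a simple pole. For $k=2$ this is clear. For $k=3$, note that $F_{12}$ is symmetric and odd, so it vanishes on $\xi_1+\xi_2=0$. Then $N_{12}$ is regular there, and so is $W_{12}$ by (5.5). Hence $F_{123}$ and $h_{123}$ are regular.

Since $N_S$ is even, Eq. (5.5) gives, near a generic point of each hyperplane,

$$\Delta=\big(\rho(\xi)-\rho(-\xi)\big)N_S+\text{regular terms},\qquad \rho=\frac{\prod_{i\in S}(\xi_i-\kappa)}{\xi_S-\kappa}.\tag{5.7}$$

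For $k=2$, $\rho$ equals $-\kappa$ on $\xi_i=0$ and $(\xi_1^2-\kappa^2)/\kappa$ on $\xi_1+\xi_2=0$. For $k=3$, it equals $\kappa^2-\xi_i^2$ on $\xi_i+\xi_j=0$. All these values are even, so the poles cancel and $\Delta$ is a polynomial.

In (5.6), the numerator has degree at most $n-1$ in each $\xi_i$, while $G_S$ has degree exactly $n-1$. So $\Delta$ is constant. Being odd, it is zero, which completes the induction.

Every monomial of $Y$ therefore contains an odd number of $x$-derivatives. Equation (5.4) is invariant, and (IV) is proved.

A single exponent would not be enough. The equation $\phi_{,t}=\partial_x^5\phi+4\phi\phi_{,xxx}+2\phi_{,x}\phi_{,xx}$ belongs to Sakovich's class of equations admitting the Miura map$^{16}$. Near $\phi=-1$, $\Gamma=1$ it has the pseudopotential

$$\Gamma_{,x}=\phi+\Gamma^2,\qquad \Gamma_{,t}=\big(\Gamma_{,xxxx}-6\Gamma_{,x}\Gamma_{,xx}-4\Gamma^2\Gamma_{,xx}-4\Gamma\Gamma_{,x}^2\big)_{,x}.\tag{5.8}$$

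The term $\Gamma_{,x}\Gamma_{,xx}$ breaks the reflection symmetry, and $\widetilde\phi=-\Gamma_{,x}-\Gamma^2$ is in general not a solution.

## Concluding Remarks

We have shown that the CPT rule for a minimal BT is equivalent to the linear condition $b(p)b(-p)=1$. This condition is forced by the nonlinearity, for every system with a frequency shift and for every scalar equation that is not of Cole-Hopf type. For equations of KdV type with a spectral parameter, the rule also yields the BT. Reference 2 regarded the explicit field equation as a prerequisite for its method, and in these classes it is not needed.

Our proofs require a dispersive constant vacuum at which the BT is analytic and nondegenerate. They do not cover the Ernst equation, the fourth example of Ref. 2, whose background is not constant. For a BT that is not minimal, the reversal $\Theta B\Theta=B^{-1}$ has been proved only on wave solutions, that is, to all orders of perturbation theory.
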